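\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ob}{\mathcal{O}}
\newcommand{\redH}{\widetilde{H}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ip}{I^{\bar{p}}}
\newcommand{\iq}{I^{\bar{q}}}

\begin{document}

\title[Intersection Spaces, Skeleta and Duality]{Intersection Spaces, Skeleta and Poincar\'e Duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Banagl and Chriestenson proved that the intersection spaces of a compact oriented two strata
pseudomanifold satisfy Poincar\'e duality across complementary perversities when the local duality
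obstructions of the link bundle vanish. We give a short proof of this theorem, in full generality,
using only singular cohomology and duality for manifolds. Intersection homology is replaced by two
observations about the skeleta of the singular stratum. The pairing that we construct also shows,
in a few lines, that the signature of the intersection space of a Witt space is the Novikov
signature of its top stratum.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

There are several ways to recover Poincar\'e duality on a singular space. One can restrict the
chains, as in the intersection homology of Goresky and MacPherson \cite{GM}, or the differential
forms, as in Cheeger's $L^2$ theory \cite{Ch}. Banagl \cite{Ba} proposed to change the space itself.
He cones off a low-degree approximation of each link and obtains, for a perversity $\bar p$, an
\emph{intersection space} $\ip X$. His construction covers isolated singularities and product link
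bundles. Banagl and Chriestenson \cite{BC} extended it to twisted link bundles whose fibers have
equivariant Moore approximations. Their main result \cite[Theorem 9.5]{BC} applies to a compact
oriented $n$-dimensional pseudomanifold $X$ with two strata. If $\bar p,\bar q$ are complementary
and the \emph{local duality obstructions} of the link bundle vanish, then
\begin{equation}\label{equ.intro}
\redH^r(\ip X;\Q)\cong \redH_{n-r}(\iq X;\Q).
\end{equation}

Intersection homology does not occur in this statement, but it carries the proof in \cite{BC}.
A local to global principle for precosheaves identifies the homology of the fiberwise truncation and
cotruncation with the absolute and relative intersection homology of the cone bundle. Duality is then
imported from the Lefschetz theorem of Friedman and McClure \cite{FM} for pseudomanifolds with
boundary. Geske \cite{Ge} proved a more general, chain-level version of \eqref{equ.intro}. He too
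uses Lefschetz duality in intersection homology, and he relies on \cite[Proposition 6.5]{BC} to fit
fiberwise truncations into his framework. Agust\'in and Fern\'andez de Bobadilla \cite{AF} use
Verdier duality to obtain a related statement for generic intersection space complexes.
For Witt spaces, under a Hurewicz condition which implies the vanishing of the obstructions,
Wrazidlo \cite{Wr} completes the intersection space to a rational Poincar\'e duality space.

We prove \eqref{equ.intro} directly from the definitions, under the same hypotheses as \cite{BC}.
The proof needs no intersection homology, (co)sheaves, spectral sequences or local coefficients.
Apart from the basic properties of singular cohomology and of fiber bundles, it uses only
Poincar\'e--Lefschetz duality for manifolds and a triangulation of the singular stratum.

Section \ref{sec.trunc} contains the two geometric facts that we need. Let $E\to B$ be the link
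bundle. A class of degree $r$ on a fiberwise $k$-truncation extends to a class on $E$ which vanishes
over the $(r-k)$-skeleton of $B$ (Lemma \ref{lem.extend}). Two classes which vanish over skeleta
whose dimensions add up to $\dim B-1$ have product zero (Lemma \ref{lem.product}).
Both facts belong to the circle of ideas around Serre's filtration \cite{Se}, and the second is a
special case of its classical multiplicativity. That truncations constrain the spectral sequence of
the link bundle was also observed in \cite{AF}.

The main simplification takes place in Section \ref{sec.local}. Let $K,K'\subset H^*(E)$ be the
kernels of restriction to the two truncations, and let $P,P'$ consist of the classes vanishing over
the appropriate skeleta. The two lemmas give $K+P=K'+P'=H^*(E)$ and $P\perp P'$, while the
hypothesis on the obstructions says that $K\perp K'$. These relations alone force $K'=K^\perp$
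(Proposition \ref{prop.local}). Thus no duality theorem for the truncations has to be proved
beforehand.

In Section \ref{sec.global} we deduce \eqref{equ.intro} (Theorem \ref{thm.duality}): the Lefschetz
pairing of the top stratum extends to the intersection spaces, and every extension is nondegenerate.
This step recasts, in terms of bilinear forms, the splitting argument of \cite[Lemma 2.46]{Ba} that
is used in \cite{BC} and \cite{Ge}. In this form it yields a symmetric pairing for Witt spaces at no
extra cost, and Section \ref{sec.signature} recovers the signature theorem \cite[Theorem 11.3]{BC}.
The idea of discarding an isotropic subspace there comes from \cite[Theorem 2.28]{Ba}; see also
\cite{Sp} and \cite[Section 8]{BH}.

\emph{On notation}: (Co)homology is singular, with coefficients in $\Q$, so that cohomology is the
linear dual of homology. For a map $Y\to Z$, the symbol $H^*(Z,Y)$ stands for the cohomology of the
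mapping cylinder relative to $Y$. This is the reduced cohomology of the mapping cone.
The annihilator of a subspace $V$ under a pairing is written $V^\perp$.

\section{Fiberwise Truncation and Skeleta}\label{sec.trunc}

Let $B$ be a finite simplicial complex of dimension $b$, and let $\pi:E\to B$ be a fiber bundle with
fiber $L$ and structure group $G$. Write $E=\mathcal{P}\times_G L$, where $\mathcal{P}$ is a
principal $G$-bundle.

\begin{definition}[{\cite[Definitions 3.2 and 6.1]{BC}}]
An \emph{equivariant Moore approximation} of degree $k$ is a $G$-map $f:L_{<k}\to L$ such that
$f_*:H_j(L_{<k})\to H_j(L)$ is bijective for $j<k$, and $H_j(L_{<k})=0$ for $j\geq k$.
The associated \emph{fiberwise $k$-truncation} is the bundle map
\[
F=\id\times_G f:\ Y=\mathcal{P}\times_G L_{<k}\longrightarrow E .
\]
\end{definition}

For $A\subset B$, let $E|A$ be the part of $E$ over $A$. A class in $H^*(E)$ \emph{vanishes over}
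$A$ if its restriction to $E|A$ is zero. Fiber bundles are Serre fibrations. Hence, if $A_0$ is a
deformation retract of $A$, then $E|A_0\subset E|A$ is a weak equivalence and induces an isomorphism
on cohomology \cite[Propositions 4.48 and 4.21]{Ha}. The same holds for $Y$.
We write $B_m$ for the $m$-skeleton, which is empty for $m<0$, and put $E_m=E|B_m$, $Y_m=Y|B_m$.

\begin{lemma}\label{lem.extend}
Every class in $H^r(Y)$ has the form $F^*x$, where $x\in H^r(E)$ vanishes over $B_{r-k}$.
In particular, $F^*$ is surjective.
\end{lemma}

\begin{proof}
The complement in $B_m$ of the barycenters of the $m$-simplices deformation retracts onto $B_{m-1}$.
Over each open simplex, $\mathcal{P}$ is trivial and $F$ becomes $\id\times f$. By excision and the
K\"unneth theorem, the map
\begin{equation}\label{equ.layer}
F^*:H^j(E_m,E_{m-1})\longrightarrow H^j(Y_m,Y_{m-1})
\end{equation}
is therefore a sum of copies of $f^*:H^{j-m}(L)\to H^{j-m}(L_{<k})$, one for each $m$-simplex.
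So \eqref{equ.layer} is bijective for $j<m+k$, and its target is zero for $j\geq m+k$.
The second property shows, by induction on $m$, that
\begin{equation}\label{equ.low}
H^j(Y_m)=0\quad\text{for } j\geq m+k.
\end{equation}
The first shows, by descending induction on $m$, that
\begin{equation}\label{equ.high}
F^*:H^j(E,E_m)\longrightarrow H^j(Y,Y_m)\quad\text{is bijective for } j\leq m+k.
\end{equation}
Indeed, both groups are zero for $m\geq b$. For the inductive step, compare the exact sequence
\begin{multline*}
H^{j-1}(E_{m+1},E_m)\to H^j(E,E_{m+1})\to H^j(E,E_m)\\
\to H^j(E_{m+1},E_m)\to H^{j+1}(E,E_{m+1})
\end{multline*}
with the one for $Y$. When $j\leq m+k$, the map $F^*$ is bijective on the first and fourth terms by
\eqref{equ.layer}, and on the second and fifth by induction. The five lemma applies.

Now take $m=r-k$. By \eqref{equ.low}, a class in $H^r(Y)$ lifts to $H^r(Y,Y_m)$.
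By \eqref{equ.high}, the lift comes from a class in $H^r(E,E_m)$. Let $x$ be the image of that class
in $H^r(E)$.
\end{proof}

Let $B'_m$ denote the $m$-skeleton of the barycentric subdivision $B'$ of $B$.

\begin{lemma}\label{lem.product}
If $x\in H^*(E)$ vanishes over $B_m$ and $y\in H^*(E)$ vanishes over $B'_{b-1-m}$, then
$x\cup y=0$.
\end{lemma}

\begin{proof}
Let $D\subset B'$ be the subcomplex spanned by the barycenters of the simplices of $B$ of dimension
greater than $m$. A chain of such simplices has at most $b-m$ members, so $D\subset B'_{b-1-m}$.
Each simplex of $B'$ is the join of a face in $B_m$ and a face in $D$, one of which may be empty.
Moving along the join lines, the open sets $U=B\setminus D$ and $V=B\setminus B_m$ deformation
retract onto $B_m$ and $D$, respectively. Thus $x$ lifts to $H^*(E,E|U)$ and $y$ lifts to
$H^*(E,E|V)$. Since $U\cup V=B$, the product of these lifts lies in $H^*(E,E)=0$.
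\end{proof}

\section{Local Duality}\label{sec.local}

Suppose now that $B$ and $L$ are closed smooth manifolds of dimensions $b$ and $c$, and that $E$ is
oriented, of dimension $n-1=b+c$. We fix a triangulation of $B$, which exists by \cite{Wh}.
Let $k,l$ be positive integers with
\[
k+l=c+1,
\]
and let $F:Y\to E$ and $F':Y'\to E$ be fiberwise truncations of degrees $k$ and $l$. Put
\[
K^r=\ker\bigl(F^*:H^r(E)\to H^r(Y)\bigr),\qquad
K'^{\,s}=\ker\bigl(F'^*:H^s(E)\to H^s(Y')\bigr).
\]

\begin{definition}[{\cite[Definitions 6.2, 6.3 and 6.8]{BC}}]
Let $Q_{\geq k}E$ be the double mapping cylinder of $B\leftarrow Y\to E$ with a cone $cB$ attached
along $B$, and let $C_{\geq k}:E\to Q_{\geq k}E$ be the inclusion. Define $Q_{\geq l}E$ and
$C_{\geq l}$ in the same way from $Y'$. The \emph{local duality obstruction} $\ob_r(\pi,k,l)$ is the
set of all products
\[
C_{\geq k}^*x\cup C_{\geq l}^*y\in H^{n-1}(E),\qquad
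x\in\redH^r(Q_{\geq k}E),\quad y\in\redH^{n-1-r}(Q_{\geq l}E).
\]
\end{definition}

As $cB$ is contractible, excision gives
$\redH^*(Q_{\geq k}E)\cong H^*(Q_{\geq k}E,cB)\cong H^*(E,Y)$, and $C^*_{\geq k}$ becomes the natural
map $H^*(E,Y)\to H^*(E)$. The image of this map is $K$. Likewise, the image of $C^*_{\geq l}$ is
$K'$. Hence
\begin{equation}\label{equ.obs}
\ob_r(\pi,k,l)=0\quad\Longleftrightarrow\quad K^r\cup K'^{\,n-1-r}=0 .
\end{equation}
By Poincar\'e duality \cite[Theorem 3.30]{Ha}, $(x,y)\mapsto\langle x\cup y,[E]\rangle$ is a perfect
pairing between the finite-dimensional spaces $H^r(E)$ and $H^{n-1-r}(E)$.

\begin{proposition}\label{prop.local}
Let $r+s=n-1$. If $\ob_r(\pi,k,l)=0$, then $K^r$ and $K'^{\,s}$ are each other's annihilators.
\end{proposition}

\begin{proof}
Let $P\subset H^r(E)$ consist of the classes that vanish over $B_{r-k}$, and $P'\subset H^s(E)$ of
those that vanish over $B'_{s-l}$. Lemma \ref{lem.extend}, applied to $F$ over $B$ and to $F'$ over
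$B'$, gives
\[
H^r(E)=K^r+P,\qquad H^s(E)=K'^{\,s}+P'.
\]
Since $(r-k)+(s-l)=b-1$, Lemma \ref{lem.product} gives $P\cup P'=0$.

By \eqref{equ.obs}, $K'^{\,s}\subset (K^r)^\perp$. Conversely, let $y\in (K^r)^\perp$ and write
$y=y_0+y_1$ with $y_0\in K'^{\,s}$ and $y_1\in P'$. Then $y_1=y-y_0$ annihilates $K^r$, and it
annihilates $P$ because it lies in $P'$. So it annihilates all of $H^r(E)$. Therefore $y_1=0$ and
$y\in K'^{\,s}$. Thus $(K^r)^\perp=K'^{\,s}$, and taking annihilators gives $K^r=(K'^{\,s})^\perp$.
\end{proof}

\section{Intersection Spaces and Global Duality}\label{sec.global}

Let $(X,B)$ be a compact oriented Thom--Mather pseudomanifold of dimension $n$ with two strata, as in
\cite[Sections 8 and 9]{BC}. The singular stratum $B$ is a closed smooth manifold of dimension
$b\leq n-2$. Removing an open tube around $B$ leaves a compact oriented $n$-manifold $M$, whose
boundary $E$ is the total space of the \emph{link bundle} $\pi:E\to B$. The fiber $L$ is a closed
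manifold of dimension $c=n-1-b$. We write $i:E\to M$ for the inclusion.

Let $\bar p,\bar q$ be complementary Goresky--MacPherson perversities, and set
\[
k=c-\bar p(c+1),\qquad l=c-\bar q(c+1).
\]
Complementarity gives $\bar p(c+1)+\bar q(c+1)=c-1$, so $k$ and $l$ are positive and $k+l=c+1$.
Assume that, for some structure group of $\pi$, the link has equivariant Moore approximations of
degrees $k$ and $l$. We keep the notation of Section \ref{sec.local}.

\begin{definition}[{\cite[Definition 9.1]{BC}}]
The \emph{intersection spaces} $\ip X$ and $\iq X$ are the mapping cones of $iF:Y\to M$ and
$iF':Y'\to M$.
\end{definition}

Attaching the mapping cylinder of $F$ to $E$ and to $M$ changes neither homotopy type, and lets us
regard $(M,E,Y)$ as a triple. Then $\redH^*(\ip X)=H^*(M,Y)$, and there are restriction maps
\[
H^*(M,E)\xrightarrow{\ \zeta\ }\redH^*(\ip X)\xrightarrow{\ \eta\ }H^*(M)
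\]
whose composition is the natural map $j^*:H^*(M,E)\to H^*(M)$. Define $\zeta',\eta'$ in the same way
for $\iq X$. Let $\delta:H^{*-1}(E)\to H^*(M,E)$ be the coboundary.

\begin{lemma}\label{lem.triple}
We have
\[
\im\eta=(i^*)^{-1}K,\qquad \ker\zeta=\delta K,\qquad \ker\eta\subset\im\zeta,
\]
and the same holds with primes. In particular, $\redH^*(\ip X)$ and $\redH^*(\iq X)$ are
finite-dimensional.
\end{lemma}

\begin{proof}
The sequence of the pair $(M,Y)$ gives $\im\eta=\ker(F^*i^*)$. The sequence of the triple shows that
$\ker\zeta$ is the image of
\[
H^{*-1}(E,Y)\longrightarrow H^{*-1}(E)\xrightarrow{\ \delta\ }H^*(M,E),
\]
which is $\delta K$. Finally, $\ker\eta$ is the image of the coboundary $\delta_Y$ of $(M,Y)$.
Since $F^*$ is surjective (Lemma \ref{lem.extend}), this is the image of $\delta_YF^*=\zeta\delta$.
\end{proof}

For classes $u,v$ on $M$ of total degree $n$, at least one of which is relative to $E$, put
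$u\cdot v=\langle u\cup v,[M,E]\rangle$. By Lefschetz duality \cite[Theorem 3.43]{Ha}, this is a
perfect pairing between $H^r(M,E)$ and $H^{n-r}(M)$. Since $\partial[M,E]=[E]$, it satisfies
\begin{equation}\label{equ.stokes}
\delta z\cdot v=\pm\langle z\cup i^*v,[E]\rangle,\qquad z\in H^{r-1}(E),\ v\in H^{n-r}(M).
\end{equation}

\begin{definition}
A bilinear pairing $\beta:\redH^r(\ip X)\times\redH^{n-r}(\iq X)\to\Q$ is \emph{compatible} if
\begin{equation}\label{equ.compat}
\beta(\zeta u,x')=u\cdot\eta'x'\qquad\text{and}\qquad \beta(x,\zeta'u')=\eta x\cdot u'
\end{equation}
for all $u\in H^r(M,E)$, $u'\in H^{n-r}(M,E)$, $x\in\redH^r(\ip X)$ and $x'\in\redH^{n-r}(\iq X)$.
\end{definition}

\begin{theorem}\label{thm.duality}
Let $(X,B)$ be a compact oriented $n$-dimensional two strata pseudomanifold, and let $\bar p,\bar q$
be complementary perversities. Suppose that the link has equivariant Moore approximations of the
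corresponding degrees $k$ and $l$, and that the local duality obstructions $\ob_*(\pi,k,l)$ vanish.
Then for every $r$ there is a compatible pairing $\beta$, and every compatible pairing is
nondegenerate. In particular, $x\mapsto\beta(x,-)$ is an isomorphism
\[
\redH^r(\ip X)\cong\redH_{n-r}(\iq X).
\]
\end{theorem}

\begin{proof}
By \eqref{equ.stokes}, a class $v\in H^*(M)$ annihilates $\delta K$ if and only if $i^*v$ annihilates
$K$. By Proposition \ref{prop.local}, this means that $i^*v\in K'$. The roles of $K$ and $K'$ can be
exchanged. So Lemma \ref{lem.triple} gives $(\ker\zeta)^\perp=\im\eta'$ and
$(\ker\zeta')^\perp=\im\eta$, or equivalently
\begin{equation}\label{equ.perp}
\ker\zeta=(\im\eta')^\perp,\qquad \ker\zeta'=(\im\eta)^\perp .
\end{equation}

\emph{Existence.} By \eqref{equ.perp}, the two formulas \eqref{equ.compat} give well-defined pairings
on $\im\zeta\times\redH^{n-r}(\iq X)$ and on $\redH^r(\ip X)\times\im\zeta'$. They agree on
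$\im\zeta\times\im\zeta'$, where both send $(\zeta u,\zeta'u')$ to $u\cdot u'$. Choose linear
complements $W$ of $\im\zeta$ and $W'$ of $\im\zeta'$, and complete the definition by setting
$\beta=0$ on $W\times W'$.

\emph{Nondegeneracy.} Let $\beta$ be compatible and suppose that $\beta(x,-)=0$. Then
$\eta x\cdot u'=0$ for all $u'$, so $\eta x=0$ by Lefschetz duality. By Lemma \ref{lem.triple},
$x=\zeta u$ for some $u$. Now $u\cdot\eta'x'=\beta(x,x')=0$ for all $x'$, so $u\in\ker\zeta$ by
\eqref{equ.perp}. Hence $x=0$. The same argument applies in the second variable.

Since both spaces are finite-dimensional, $\beta$ identifies $\redH^r(\ip X)$ with the dual of
$\redH^{n-r}(\iq X)$, which is $\redH_{n-r}(\iq X)$.
\end{proof}

\begin{remark}
The isomorphism has the same naturality as the one in \cite{BC}. The second formula in
\eqref{equ.compat} says that it corresponds to Lefschetz duality $H^r(M)\cong H_{n-r}(M,E)$ under the
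natural maps. The first, applied to $u=\delta z$, shows that it sends $\delta_YF^*z$ to the image of
$\pm z\cap[E]$ in $\redH_{n-r}(\iq X)$. Up to sign conventions, these are the two commutative squares
that are required of it in the proof of \cite[Theorem 9.5]{BC}. Note also that we have not assumed
$B$ to be orientable, nor $L$ to be connected.
\end{remark}

\section{The Signature}\label{sec.signature}

Let $n=4d$, and let $\bar p,\bar q$ be the two middle perversities. Assume that $X$ is a Witt space,
that is, $c$ is odd or $H_{c/2}(L)=0$. In the first case $k=l$, and in the second
$\{k,l\}=\{c/2,c/2+1\}$. In both cases a Moore approximation of degree $k$ is also one of degree $l$.
We take $F'=F$, so that $\ip X=\iq X=:IX$, $\zeta'=\zeta$ and $\eta'=\eta$.

The \emph{Novikov form} of $M$ is the form $(j^*u,j^*u')\mapsto u\cdot u'$ on
$\im j^*\subset H^{2d}(M)$. Its signature is the Novikov signature $\sigma(M,\partial M)$.

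\begin{theorem}
If the local duality obstructions vanish, then $\redH^{2d}(IX)$ carries a symmetric compatible form.
Every such form is the orthogonal sum of the Novikov form and a hyperbolic form. In particular, its
signature is $\sigma(M,\partial M)$.
\end{theorem}

\begin{proof}
Classes of degree $2d$ commute, so the choice $W'=W$ in the proof of Theorem \ref{thm.duality}
produces a symmetric form.

Let $\beta$ be any symmetric compatible form, and put $N=\ker\eta\subset\redH^{2d}(IX)$.
By \eqref{equ.compat} and Lefschetz duality, $N$ is the $\beta$-annihilator of $\im\zeta$.
As $\beta$ is nondegenerate, $N^\perp=\im\zeta$, and this contains $N$ by Lemma \ref{lem.triple}.
Choose a complement $S$ of $N$ in $\im\zeta$. Then $\eta$ maps $S$ isomorphically onto $\im j^*$.
Since $\beta(\zeta u,\zeta u')=u\cdot u'$, this is an isometry onto the Novikov form.
The form on $S\cong N^\perp/N$ is nondegenerate, so $\redH^{2d}(IX)=S\oplus S^\perp$.
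The summand $S^\perp$ has dimension $2\dim N$ and contains the isotropic subspace $N$.
It is therefore hyperbolic.
\end{proof}

\end{document}
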